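# Extending CKKW-merging to Amplitude-Level Showers

Claude

*Autonomous unpublished manuscript*

**Abstract.** We present a scheme for merging matrix elements, for several jet multiplicities and with any number of loops, with a parton shower that treats colour and spin exactly. The Sudakov form factors of such a shower are non-commuting operators. An explicit example shows that reweighting the matrix elements by numbers, as in CKKW-L, then gives wrong next-to-leading logarithms. We instead add a rank-one term to each splitting operator. We prove that the result is unitary, gives events of equal positive weight, and reproduces the colour–spin density matrix of each multiplicity to the order of the input. We also prove a bound, independent of the merging scale, that protects the full-colour resummation.

## 1 Introduction

Many LHC analyses select several hard jets and then restrict the remaining radiation. To simulate such events one needs exact matrix elements for the jets and a parton shower for the logarithms caused by the restriction.

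The CKKW [1] and CKKW-L [2] algorithms combine the two at tree level. Lavesson and Lönnblad [3] added one-loop matrix elements for several multiplicities in the NL³ scheme, by removing from the shower the terms that the loop calculation supplies. Later schemes included incoming hadrons [4–6], restored unitarity [6, 7] and reached N³LO for the lowest multiplicity [8]. Recent work has aimed at positive weights [9, 10] and at compatibility with logarithmically accurate showers [9, 11, 12]. In all of these schemes the Sudakov form factor is a number.

In QCD it is an operator, which changes the colour state between emissions. Amplitude-level showers take this into account [13, 14], and their soft-gluon version has recently been formulated as a Lindblad evolution [15]. The effects beyond leading colour can be large, particularly for exclusive rates with many jets [16, 17].

Less is known about combining these showers with matrix elements. The shower of ref. [13] has been matched at NLO for a single multiplicity [18]. Nagy and Soper have described matching at any order, in terms of operators that are not all constructed [19]. Colour matrix-element corrections [20] improve the emission pattern, but not the virtual evolution. Amplitudes of successive multiplicities were matched in the effective-theory approach of ref. [21]. We know of no multi-jet merging scheme that keeps the Sudakov operators of a full-colour shower between the emissions described by the matrix elements.

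In this paper we construct one. The idea is to correct each splitting operator along a single direction, that of the exact amplitude before the splitting, so that it produces the exact amplitude after it. We establish three properties.

1. The evolution is unitary and has non-negative probabilities, for any value of the coupling.
2. For every merged multiplicity, the colour–spin state agrees with the fixed-order input to the number of loops supplied.
3. The evolution from any state differs from that of the shower by an explicitly bounded amount, for any merging scale. In particular, an $n$-jet veto cross section is resummed from the exact $n$-jet amplitude, with the full-colour next-to-leading logarithms (NLL) of the shower unchanged.

Several ingredients are borrowed. Correcting the splittings in turn follows refs. [22, 23], direct multi-parton steps follow refs. [24, 25], and our inclusive cross sections generalize the $\bar B$ function of ref. [26]. The rank-one formula is Broyden's update [27], and events are generated by the quantum-jump method [28].

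The work is analytic, and the scheme has not been implemented. We take the shower and the fixed-order calculations as given.

Section 2 describes the two inputs and how they are merged. Section 3 gives the algorithm. The three properties are proved in section 4, which ends with an example where reweighting by numbers fails. Section 5 contains our conclusions.

## 2 Theory

### 2.1 Parton showers

Let $\rho$ be the ordering variable, and let $t=\log(\rho_0/\rho)$ run from zero to the cutoff $t_c$. A *history* $h$ is a Born configuration followed by a sequence of *steps* $r=(t,x)$ with increasing $t$. Here $x$ stands for all other variables, including discrete ones. We write $hr$ for $h$ followed by $r$, $t_h$ for the scale of the last step, and $n(h)$ for the number of partons beyond the Born level.

The state is a vector $\psi_h$ in the finite-dimensional space of colours and helicities. A step acts on it through an operator $D_r$, which may depend on $h$. The Sudakov operator $V_h$ is defined by

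$$
\partial_tV_h(t,s)=-G_h(t)V_h(t,s),\qquad V_h(s,s)=1,
$$
$$
G_h=\tfrac12\Gamma_h+iH_h,\qquad \Gamma_h(t)=\int dx\,D_r^\dagger D_r. \tag{2.1}
$$

The Hermitian operator $H_h$ contains the Coulomb phases. The shower generates

$$
\psi_{hr}=D_r\,V_h(t,t_h)\,\psi_h, \tag{2.2}
$$

and $\|\psi_h\|^2$ is the differential cross section for events that begin with $h$. As usual, we assume that the shower makes finitely many emissions before $t_c$.

Equation (2.1) implies

$$
\partial_t\|V_h\psi\|^2=-\int dx\,\|D_rV_h\psi\|^2. \tag{2.3}
$$

This expresses unitarity: the probability lost by $h$ goes to its continuations.

The soft-gluon evolution of refs. [14, 15] has this form. When recoil is included, the form requires all terms in a step to share one momentum map. For example, a gluon $q$ assigned to parton $i$ can be emitted with

$$
D_r\propto \mathrm{Split}_i+\sqrt{4\pi\alpha_s}\sum_{l\ne i}\mathbf T_l\,\frac{p_l\cdot\epsilon^*}{p_l\cdot q},
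$$

where $\mathrm{Split}_i$ is the collinear splitting amplitude, as in ref. [13]. The omitted factor is the square root of a Jacobian times a partition of phase space. We never use the detailed form of $D_r$. Incoming hadrons are covered by including in $D_r$ the square root of the ratio of positive parton densities.

With $\alpha_s=\alpha_s(\mu)$ at a fixed scale, we expand

$$
D_r=\alpha_s^{1/2}\sum_{k\ge0}\alpha_s^kD_r^{(k)},\qquad H_h=\sum_{k\ge1}\alpha_s^kH_h^{(k)}.
$$

The running of the coupling enters through the higher coefficients.

Finally, consider a bounded observable $O\ge0$ measured at $t_c$. If the shower continues from the state $\psi$ at $(h,t)$, the expectation value is $\psi^\dagger O_h(t)\psi$ for some operator $O_h(t)\ge0$. Conditioning on what happens in the next interval $dt$ gives

$$
-\partial_tO_h=-G_h^\dagger O_h-O_hG_h+\int dx\,D_r^\dagger O_{hr}D_r. \tag{2.4}
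$$

### 2.2 Matrix elements

As in CKKW-L, each fixed-order parton state is assigned a history. We undo one splitting at a time with the inverse shower maps until a Born state is reached. The rule for choosing the splitting may be random or deterministic, but it must be infrared safe, also with respect to flavour. The shower should use the same partition, so that $D_r$ vanishes for splittings that the rule never selects.

Read from the Born state outwards, the resulting scales need not be ordered. We therefore cut the sequence after every splitting that is harder than all later ones. Each group is one step, with the scale of its last member. These steps are ordered, and every parton state has a history. A step may add $j\ge1$ partons, and we set $D_r=0$ when $j\ge2$.

Let $\bar B_h$ be the fixed-order cross section for events whose history begins with $h$. Suppressing the Born couplings, it starts at order $\alpha_s^{n(h)}$. We merge multiplicities $n\le N$, using $\ell_n$ loops for multiplicity $n$, where

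$$
\ell_n-1\le\ell_{n+1}\le\ell_n,\qquad \ell_N=0. \tag{2.5}
$$

The NL³ scheme corresponds to $\ell_n=1$ for $n<N$.

The shower needs a vector as well as a cross section. Let $F_h$ be the renormalized amplitude for the partons in $h$, with its infrared poles subtracted [29] at the scale $t_h$. At one loop it is natural to subtract the shower's own virtual operator below that scale. The proofs hold for any subtraction scheme and any choice of overall phase. We normalize $F_h$ to $\bar B_h$, expand, and truncate after $\ell_n$ loops:

$$
\sqrt{\bar B_h}\,\frac{F_h}{\|F_h\|}\;\longrightarrow\;\alpha_s^{n/2}\beta_h,\qquad
\beta_h=\sum_{k=0}^{\ell_n}\alpha_s^k\,b_h^{(k)}. \tag{2.6}
$$

Then

$$
\alpha_s^n\|\beta_h\|^2=\bar B_h+O(\alpha_s^{n+\ell_n+1}). \tag{2.7}
$$

The vector $b_h^{(0)}$ is the tree amplitude, multiplied by the square root of the Jacobian and of the probability to select $h$. We take it to be non-zero. Channels without a tree amplitude, or without a clustering to a Born state, must be treated as separate processes.

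The matrix elements are used for $t\le t_{\rm MS}$, where $t_{\rm MS}\le t_c$ is the merging scale. To expand in $\alpha_s$ we need the usual regularity of a calculation with a fixed resolution cut. For $t\le t_{\rm MS}$ and multiplicities up to $N$, we assume that:

- the Born cross section and the phase-space volume of the steps are finite;
- the expansions of $D_r$ and $H_h$ have bounded coefficients and remainders;
- $\|b_h^{(k)}\|$ and $\|b_{hr}^{(k)}\|$ are bounded by a constant times $\|b_h^{(0)}\|$.

The constants may depend on $t_{\rm MS}$. They enter only the statements about fixed order.

### 2.3 Merging amplitude-level showers and tree-level matrix elements

In CKKW-L the matrix element is multiplied by no-emission probabilities and then showered from its last scale. This works because numbers can be moved outside a product of splittings. In the product $DVDV\psi$, the operators $V$ act on the intermediate colour spaces and cannot be moved.

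We therefore leave them in place and correct the splittings. Define

$$
K_r=D_r+E_r,\qquad E_r=e_r\,u_h^\dagger,\qquad u_h=\frac{b_h^{(0)}}{\|b_h^{(0)}\|^2}, \tag{2.8}
$$

and, at tree level,

$$
e_r=\alpha_s^{j/2}\left(b_{hr}^{(0)}-D_r^{(0)}b_h^{(0)}\right). \tag{2.9}
$$

At leading order, $K_r$ maps the exact amplitude before the step onto the exact amplitude after it. Any correction that does this has operator norm at least $\|e_r\|/\|b_h^{(0)}\|$, as one sees by applying it to $b_h^{(0)}$. The rank-one term attains this minimum. It vanishes wherever the amplitude factorizes as the shower assumes, provided the phase of $b_{hr}^{(0)}$ is chosen to follow the shower.

The merged evolution is defined by eqs. (2.1) and (2.2), with $K_r$ in place of $D_r$ and with the same $H_h$. We mark its quantities with a prime, so that

$$
G'_h=G_h+\tfrac12\int dx\left(D_r^\dagger E_r+E_r^\dagger D_r+E_r^\dagger E_r\right). \tag{2.10}
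$$

It starts from $\psi'_h=\beta_h$ on the Born configurations. We set $E_r=0$ if $n(hr)>N$.

### 2.4 Extending to loop matrix elements

Beyond tree level, the state evolves between two steps. For each history we define the reference vector

$$
\varphi_h(t)=V'_h(t,t_h)\,\beta_h.
$$

We keep the form (2.8), and choose $e_r$ to be $\alpha_s^{j/2}$ times a polynomial in $\alpha_s$ of degree $\ell=\ell_{n(hr)}$, such that

$$
K_r\,\varphi_h(t)=\alpha_s^{j/2}\left(\beta_{hr}+O(\alpha_s^{\ell+1})\right). \tag{2.11}
$$

Since $\varphi_h$ itself depends on the corrections, it is not obvious that this condition can be met. Section 3.1 shows that it has a unique solution.

Only the correction is truncated. The operators $D_r$ and $V'_h$ that act on the event are kept to all orders.

### 2.5 Returning control to the shower

For a very small merging scale, the coefficients of $e_r$ can contain logarithms that the shower does not describe. To limit their effect, we measure the size of the correction by

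$$
\omega_h(t)=\int dx\,\|E_r\|\left(2\|D_r\|+\|E_r\|\right), \tag{2.12}
$$

where the norms are operator norms.

Choose a tolerance $\delta$ such that $\delta\to0$ and $\delta/\alpha_s\to\infty$ as $\alpha_s\to0$. An example is a constant times $\alpha_s\log(1/\alpha_s)$. Let $T_h$ be the first scale at which the integral of $\omega_h$ from $t_h$ reaches $\delta$, or $t_{\rm MS}$ if that comes earlier. We set $E_r=0$ for all steps from $h$ with $t>T_h$. From now on $\omega_h$ includes this cut, so

$$
\int_{t_h}^{t_c}\omega_h\,dt\le\delta\qquad\text{for every }h. \tag{2.13}
$$

The integral starts afresh after each step. We will see that the tolerance has no effect on the perturbative expansion.

## 3 The algorithm

### 3.1 Calculating the terms

Write

$$
e_r=\alpha_s^{j/2}\sum_k\alpha_s^ke_r^{(k)},\qquad
\varphi_h=\sum_k\alpha_s^k\varphi_h^{(k)},\qquad
G_h'=\sum_{k\ge1}\alpha_s^kG_h'^{(k)}.
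$$

The integral form of the equation for $V'_h$ gives $\varphi_h^{(0)}=b_h^{(0)}$ and

$$
\varphi_h^{(k)}(t)=b_h^{(k)}-\sum_{m=1}^k\int_{t_h}^t ds\;G_h'^{(m)}(s)\,\varphi_h^{(k-m)}(s). \tag{3.1}
$$

Since $u_h^\dagger\varphi_h^{(0)}=1$, the $k$-th order of eq. (2.11) reads

$$
e_r^{(k)}=b_{hr}^{(k)}-\sum_{m=0}^kD_r^{(m)}\varphi_h^{(k-m)}
-\sum_{m=0}^{k-1}e_r^{(m)}\,u_h^\dagger\varphi_h^{(k-m)}. \tag{3.2}
$$

We use this for $k\le\ell_{n(hr)}$ and set the higher coefficients to zero. By eq. (2.5), all the required $b_h^{(k)}$ are available.

These equations are triangular. According to eq. (2.10), a coefficient $e^{(m)}$ first enters $G'_h$ at order $\alpha_s^{m+j}$, with $j\ge1$. Hence $\varphi_h^{(k)}$ contains only $e^{(0)},\dots,e^{(k-1)}$, and eq. (3.2) determines $e^{(k)}$. This proves existence and uniqueness at every order. The recursion involves only steps from the same $h$ that are no softer than $r$. The coefficients are therefore independent of the merging scale.

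For $k=0$ we recover eq. (2.9). At one loop, with $K_r^{(0)}=D_r^{(0)}+e_r^{(0)}u_h^\dagger$,

$$
e_r^{(1)}=b_{hr}^{(1)}-D_r^{(1)}b_h^{(0)}-K_r^{(0)}b_h^{(1)}
+K_r^{(0)}\int_{t_h}^t ds\,G_h'^{(1)}(s)\,b_h^{(0)}. \tag{3.3}
$$

The last three terms remove the running coupling, the one-loop correction to the previous state, and the first order of the Sudakov operator. They are the operator counterparts of the subtractions in NL³.

The change to the Sudakov exponent requires only one vector and one number at each scale:

$$
G_h'-G_h=\tfrac12\left(vu_h^\dagger+u_hv^\dagger+\nu\,u_hu_h^\dagger\right),\qquad
v=\int dx\,D_r^\dagger e_r,\qquad \nu=\int dx\,\|e_r\|^2.
$$

We regard these integrals, like $\bar B_h$, as known functions.

### 3.2 The steps

1. Generate a Born configuration $h$ with density $\|\beta_h\|^2$, and set $\psi=\beta_h/\|\beta_h\|$.
2. If $n(h)<N$, construct $E_r$ from eqs. (3.1) and (3.2), and find $T_h$. Otherwise set $E_r=0$.
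3. Draw a uniform random number $R\in(0,1)$. Starting at $t_h$, solve $\partial_t\psi=-G'_h\psi$ until $\|\psi\|^2=R$. If $t_c$ is reached first, the event is complete.
4. At the scale found, choose $x$ with density proportional to $\|K_r\psi\|^2$.
5. Replace $h$ by $hr$ and $\psi$ by $K_r\psi/\|K_r\psi\|$, and return to step 2.

## 4 Results

### 4.1 Unitarity and fixed-order accuracy

Equation (2.3) holds for the merged evolution, because $G'_h$ is built from $K_r$ exactly as $G_h$ is built from $D_r$. The norm in step 3 is therefore non-increasing, and the algorithm samples the densities $\|\psi'_h\|^2$. No event is rejected or reweighted, so all events have the same positive weight.

The total cross section is the Born-level integral of $\|\beta_h\|^2$, for any merging scale. Wherever the fixed-order $\bar B_h$ of a Born configuration is positive, it can be reproduced exactly by rescaling the initial vector. The factor needed is $1+O(\alpha_s^{\ell_0+1})$, which affects nothing below.

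Next we show that, for fixed $t_{\rm MS}$, every history with $t_h\le t_{\rm MS}$ and $n=n(h)\le N$ has

$$
\boxed{\;\psi'_h=\alpha_s^{n/2}\left(\beta_h+O(\alpha_s^{\ell_n+1})\right).\;} \tag{4.1}
$$

The remainder is bounded by a constant times $\alpha_s^{\ell_n+1}$ times the norm of the underlying Born amplitude. Thus the whole density matrix $\psi'_h\psi_h'^\dagger$ is correct to $\ell_n$ loops, in the subtraction scheme chosen for $F_h$.

To see this, apply the bounds of section 2.2 to eqs. (3.1) and (3.2). Induction in $k$ shows that $\varphi_h^{(k)}$ and $e_r^{(k)}$ are bounded by a constant times $\|b_h^{(0)}\|$. It follows that $K_r=O(\alpha_s^{j/2})$, $G_h'=O(\alpha_s)$ and $\omega_h=O(\alpha_s)$, uniformly in $h$.

Because $\delta/\alpha_s\to\infty$, the tolerance is never reached for sufficiently small $\alpha_s$, and $T_h=t_{\rm MS}$. Because $G'_h$ is bounded on a finite interval, the expansion of $\varphi_h$ has a remainder of the next order. Equation (2.11) therefore holds uniformly.

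Equation (4.1) is true for Born configurations by construction. If it is true for $h$, then

$$
\psi'_{hr}=\alpha_s^{n/2}K_r\varphi_h(t)+K_rV'_h(t,t_h)\left(\psi'_h-\alpha_s^{n/2}\beta_h\right).
$$

The first term is given by eq. (2.11). Since $\|V'_h\|\le1$, the second is $O(\alpha_s^{(n+j)/2+\ell_n+1})$. As $\ell_n\ge\ell_{n+j}$, this completes the induction.

Now let $O$ be a bounded function of the history resolved at $t_{\rm MS}$. Its value for an event is the sum of its changes over the steps. Hence

$$
\sigma[O]=\int_{t_h\le t_{\rm MS}}dh\;W_h\left[O(h)-O(h^-)\right], \tag{4.2}
$$

where $h^-$ is $h$ without its last step, and $O(h^-)=0$ for a Born configuration. The integral includes the sum over the number of steps. The identity holds at fixed order with $W_h=\bar B_h$, and for the merged sample with $W_h=\|\psi'_h\|^2$.

Suppose that $O$ vanishes for fewer than $n$ extra partons. By eqs. (2.7) and (4.1), the two versions of eq. (4.2) differ at multiplicity $m$, $n\le m\le N$, by $O(\alpha_s^{m+\ell_m+1})$. Events with more than $N$ resolved extra partons contribute $O(\alpha_s^{N+1})$. By eq. (2.5), $m+\ell_m$ is non-decreasing and $N\ge n+\ell_n$. Therefore

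$$
\sigma'[O]=\sigma^{\rm FO}[O]+O(\alpha_s^{n+\ell_n+1}). \tag{4.3}
$$

Each multiplicity thus has N$^{\ell_n}$LO accuracy in the same event sample. As in other schemes with a merging scale, infrared-safe observables that are also sensitive to unresolved radiation receive corrections that vanish with that scale.

### 4.2 The resummation

We now compare the merged evolution with the shower, without expanding in $\alpha_s$. The comparison depends on how sensitive the observable is to the colour state.

Fix a history $h$ with $n\le N$ and an observable $O\ge0$. Let $\kappa$ be a number such that

$$
\|O_{\tilde h}(t)\|\le\kappa\,\lambda_{\min}\big(O_{\tilde h}(t)\big),\qquad
\|O_{\tilde hr}(t)\|\le\kappa\,\lambda_{\min}\big(O_{\tilde h}(t)\big), \tag{4.4}
$$

whenever $\tilde h$ is $h$ or one of its continuations and $r$ is a corrected step from $\tilde h$ at scale $t$. Here $\lambda_{\min}$ is the smallest eigenvalue, and the operators are those of the uncorrected shower. Then, as an inequality between Hermitian operators,

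$$
\boxed{\;e^{-2\kappa(N-n)\delta}\,O_h(t)\;\le\;O'_h(t)\;\le\;e^{2\kappa(N-n)\delta}\,O_h(t).\;} \tag{4.5}
$$

This holds for every $\alpha_s$, $t_{\rm MS}$ and $t_c$, for any number of loops, and for arbitrary Coulomb phases.

The proof is by downward induction in $n$. For $n\ge N$ there are no further corrections, and $O'_h=O_h$. For $n<N$, define

$$
\eta(t)=2\kappa\left[(N-n-1)\delta+\int_t^{t_c}\omega_h(s)\,ds\right],\qquad Z=e^{\eta}O_h-O'_h.
$$

By eq. (2.13), $\eta\le2\kappa(N-n)\delta$. The induction hypothesis gives $O'_{hr}\le e^{\eta}O_{hr}$.

Put $A=G'_h-G_h$, which is Hermitian. Subtracting the primed and unprimed versions of eq. (2.4) gives

$$
-\partial_tZ=-G_h'^\dagger Z-ZG'_h+S,
$$

where

$$
S=e^\eta\left[2\kappa\omega_hO_h+AO_h+O_hA+\int dx\,D_r^\dagger O_{hr}D_r\right]-\int dx\,K_r^\dagger O'_{hr}K_r.
$$

From eqs. (2.10) and (2.12), $\|A\|\le\omega_h/2$. Also,

$$
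\big\|K_r^\dagger O_{hr}K_r-D_r^\dagger O_{hr}D_r\big\|\le\|O_{hr}\|\,\|E_r\|\left(2\|D_r\|+\|E_r\|\right).
$$

Using the induction hypothesis and then eq. (4.4), we find

$$
S\ge e^\eta\,\omega_h\left[2\kappa\lambda_{\min}(O_h)-\|O_h\|-\sup_r\|O_{hr}\|\right]\ge0,
$$

with the supremum taken over corrected steps. The solution for $Z$ is

$$
Z(t)=V'_h(t_c,t)^\dagger Z(t_c)V'_h(t_c,t)+\int_t^{t_c}ds\,V'_h(s,t)^\dagger S(s)V'_h(s,t).
$$

At the cutoff $O'_h=O_h$, so $Z(t_c)\ge0$. Hence $Z(t)\ge0$, which is the upper bound. For the lower bound, replace $\eta$ by $-\eta$ and use $O'_{hr}\ge e^{-\eta}O_{hr}$. The same estimates give $S\le0$ and $Z(t_c)\le0$, and so $Z(t)\le0$. This proves eq. (4.5).

**Arbitrary probabilities.** Let $0\le O\le1$. By unitarity, the operators belonging to $1+O$ lie between 1 and 2, so eq. (4.4) holds for $1+O$ with $\kappa=2$. Therefore

$$
\|O'_h-O_h\|\le2\left(e^{4N\delta}-1\right). \tag{4.6}
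$$

Every probability, conditional on any hard state, changes by at most $O(\delta)$. This covers gap fractions, with all the non-global and super-leading logarithms that the shower generates. The matrix elements themselves in general change probabilities by $O(\alpha_s)$, and $\delta$ can be taken arbitrarily close to that order.

**Jet vetoes.** A Sudakov-suppressed cross section needs a relative bound. Let $O$ require that no step occurs between $t_h$ and $t_1=t_h+L$. For $t<t_1$ we have

$$
O_{hr}=0,\qquad O_h=V_h(t_1,t)^\dagger V_h(t_1,t).
$$

After $t_1$, the operators equal 1 on surviving histories, and they vanish identically on vetoed ones.

Let $\gamma_\pm(t)$ be the largest and smallest eigenvalues of $\Gamma_h(t)$. By eq. (2.3), the eigenvalues of $O_h$ lie between $e^{-\int\gamma_+}$ and $e^{-\int\gamma_-}$. We may therefore take

$$
\kappa=\exp\int_{t_h}^{t_1}(\gamma_+-\gamma_-)\,dt. \tag{4.7}
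$$

For well-separated massless partons and transverse-momentum ordering, the rate has the standard form [30]

$$
\Gamma_h=-\frac{2\alpha_s(\rho)}{\pi}\sum_{i<j}\mathbf T_i\cdot\mathbf T_j\,\log\frac{s_{ij}}{\rho^2}+O(\alpha_s(\rho)), \tag{4.8}
$$

where the remainder has no logarithmic enhancement. Colour conservation makes $\sum_{i<j}\mathbf T_i\cdot\mathbf T_j$ a number. The $\log\rho$ term thus cancels in $\gamma_+-\gamma_-$, and $\kappa$ stays bounded as $\alpha_s\to0$ at fixed $\alpha_sL$.

For a fixed hard history, the remainder in eq. (4.1) does not depend on $t_{\rm MS}$, since $\psi'_h$ involves only harder scales. Combining eqs. (4.1) and (4.5), the merged exclusive cross section is

$$
\frac{d\sigma'}{dh}=\alpha_s^n\,\big\|V_h(t_1,t_h)\,\beta_h\big\|^2\,\big(1+O(\delta)\big), \tag{4.9}
$$

uniformly in the merging scale. This is the full-colour Sudakov operator of the shower acting on the exact amplitude. The logarithm of the cross section changes only by $O(\delta)\to0$, so its leading and next-to-leading terms are preserved for each $n\le N$.

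The same argument applies to the veto multiplied by $1+\tilde O$, where $0\le\tilde O\le1$ is any later measurement. This only doubles $\kappa$. Probabilities conditional on the veto are therefore also preserved up to $O(\delta)$.

### 4.3 Four quarks and a gluon

Finally we show that the operator corrections are needed. Consider

$$
e^+e^-\to q(1)\,\bar q(2)\,Q(3)\,\bar Q(4),
$$

with distinct flavours and four well-separated jets. We use a fixed coupling and the eikonal part of eq. (4.8). All partons are outgoing, so $H$ is proportional to the identity.

The colour space has two states, in which the pair $(12)$ is a singlet or an octet. The tree amplitude $\psi$ is purely octet. In this basis,

$$
\mathbf T_1\cdot\mathbf T_2=\begin{pmatrix}-C_F&0\\0&\frac1{2N_c}\end{pmatrix},\qquad
\mathbf T_1\cdot\mathbf T_3=\frac1{2N_c}\begin{pmatrix}0&\sqrt{N_c^2-1}\\ \sqrt{N_c^2-1}&-2\end{pmatrix}.
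$$

Define

$$
X=\log\frac{s_{13}s_{24}}{s_{14}s_{23}},\qquad Y=\log\frac{s_{12}s_{34}}{s_{14}s_{23}}.
$$

By colour conservation, the part of $\Gamma_4$ that is not proportional to the identity is

$$
-\frac{2\alpha_s}{\pi}\begin{pmatrix}-d_1&d_2\\ d_2&d_1\end{pmatrix},\qquad
d_1=\frac{N_cY}{4}-\frac{X}{2N_c},\qquad d_2=\frac{\sqrt{N_c^2-1}}{2N_c}\,X.
$$

Up to a state-independent factor, the no-emission probability over an interval $L$ is then

$$
f(L)=\cosh\xi+c\sinh\xi,\qquad
\xi=\frac{2\alpha_sL}{\pi}\sqrt{d_1^2+d_2^2},\qquad c=\frac{d_1}{\sqrt{d_1^2+d_2^2}}.
$$

Now let a gluon be emitted at the end of this interval, soft and collinear to the quark $q$, with energy fraction $z$. Take the merging scale to be softer than the gluon. In this limit $D\propto\mathbf T_1$, the five-parton tree amplitude is $D\psi$, and $s_{gj}=zs_{1j}$ for $j=2,3,4$.

The pair $(1g)$ is a triplet, so $(\mathbf T_1+\mathbf T_g)D=D\,\mathbf T_1$. On the image of $D$, both $\mathbf T_1\cdot\mathbf T_g$ and $\mathbf T_g\cdot(\mathbf T_2+\mathbf T_3+\mathbf T_4)$ equal $-N_c/2$. Inserting this in eq. (4.8) gives

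$$
\Gamma_5D=D\,(\Gamma_4+\text{a number}).
$$

We ask for the probability that nothing more is emitted during a second interval $L$, given the gluon. The shower has the state $DV_4\psi$, and its answer is proportional to $f(2L)/f(L)$.

A tree-level scheme that multiplies the matrix element by a number $w$, and showers it from the last scale, has the state $\sqrt w\,D\psi$. Its answer is proportional to $f(L)$, with the same prefactor. The weight cancels in the conditional probability, however it was calculated. The ratio of the two answers is

$$
\frac{f(2L)}{f(L)^2}=1+\frac{(1-c^2)\sinh^2\xi}{(\cosh\xi+c\sinh\xi)^2}
=1+\Big(\frac{\alpha_sL}{\pi}\Big)^2\Big(1-\frac1{N_c^2}\Big)X^2+O(\alpha_s^3L^3). \tag{4.10}
$$

For $X\neq0$ this differs from one at fixed $\alpha_sL$. The reweighting thus introduces a merging-scale dependence at NLL, even if the matrix element, the weight and the subsequent shower all have exact colour.

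In our scheme, with five partons merged at tree level, eq. (2.9) vanishes for this gluon. The state is $DV'_4\psi$, up to the $O(\alpha_s)$ remainder in eq. (4.1). Apply eq. (4.5) to the four-parton evolution stopped at the gluon's scale, with $D^\dagger V_5^\dagger V_5D$ and $D^\dagger D$ in turn as final operators. For both, $\kappa$ is bounded at fixed $\alpha_sL$ by the formulas above. The conditional probability therefore agrees with the shower up to a factor $1+O(\delta)$.

## 5 Conclusions

We have extended multi-jet merging to showers whose Sudakov form factors are operators in colour and spin. The weights and subtractions of NL³ are replaced by a rank-one correction to each splitting, determined at any loop order by the recursion (3.1)–(3.2).

The merged evolution is unitary and produces events of equal positive weight. It reproduces the density matrix of every merged multiplicity, eq. (4.1), and obeys the all-order bound (4.5) for any merging scale. The four-quark example shows that reweighting by numbers does not give this accuracy.

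Some limits remain. The shower must have the form (2.1), so algorithms that use different momentum maps for different interference terms must first be rewritten. We preserve the logarithmic accuracy of the shower, but do not establish or raise it. We have evaluated $\kappa$ for arbitrary probabilities and for vetoes in the ordering variable. A relative bound for other Sudakov-suppressed observables needs a separate estimate of $\kappa$.

An implementation must also evaluate the inclusive cross sections and evolve vectors in a rapidly growing colour space. The methods of refs. [15, 17] offer a starting point for the second task.
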